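# Codimension and scaling of period-multiplication cascades in non-analytic complex maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaeva and Kuznetsov argued, partly on numerical grounds, that the accumulation point of complex period tripling has codimension four among plane maps that need not satisfy the Cauchy–Riemann equations. We give a rigorous nonlinear theory for all period $p$-tupling cascades of the Mandelbrot set. The critical maps form a manifold of codimension $4+2N$, where $N$ counts the eigenvalues of modulus at least one of an explicit transfer operator. Thus four is a universal lower bound, but it is not a universal value. Every real cascade, including period doubling, has codimension exactly six, and its third scaling constant is $p$. Accumulation points of codimension exactly four are dense in the boundary of the Mandelbrot set, and so are those of codimension exactly six. We also prove the multi-parameter scaling law, in polynomial coordinates, in the absence of resonances.

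## 1. Introduction

The Mandelbrot set $M$ consists of the values of $c$ for which the origin has a bounded orbit under
$$f_c(z)=z^2+c. \tag{1}$$
It contains infinitely many small copies of itself. A copy of period $p\ge2$ contains, in the same position, a copy of period $p^2$, and so on. We call this nested sequence a *cascade* and denote its accumulation point by $c_\infty$. The cascade is *real* if $c_\infty$ is real.

The case $p=2$ is Feigenbaum's period doubling [1]. Complex period tripling was found by Golberg, Sinai and Khanin (GSK) [2] and by Cvitanović and Myrheim [3]. For holomorphic maps the renormalization group (RG) picture is now proved for every cascade, by Lyubich's hyperbolicity theorem [4] and the a priori bounds of Dudko and Lyubich [5].

A physical realization of (1), such as those of Refs. [6,7], obeys the Cauchy–Riemann equations only approximately. One therefore asks how many real parameters of a general plane map must be tuned to make its renormalizations converge to the holomorphic RG fixed point. We call this number the *codimension* of the cascade. (The familiar period doubling of dissipative maps is governed by a different fixed point, whose Jacobian determinant is identically zero.)

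Gunaratne [8] found that period tripling survives one particular non-analytic perturbation. Peckham and Montaldi [9] showed that a term $\varepsilon\bar z$ changes the bifurcation structure substantially. Isaeva and Kuznetsov [10] derived a second scaling constant, $\delta_2=\alpha^2/\bar\alpha$, where $\alpha$ is the spatial scaling factor. A numerical truncation of the linearized problem showed no further relevant eigenvalues, and they concluded that tripling has codimension four. We know of no rigorous treatment of the question, or of a determination of the codimension for other cascades.

We prove the following.

- Every cascade has codimension $4+2N$, both for real-analytic and for sufficiently smooth maps. The finite number $N$ counts eigenvalues of an operator that describes the accumulation of non-conformal distortion (Theorems 1 and 2).
- Without resonances, a polynomial change of parameters makes every transversal family converge under rescaling to one universal family (Theorem 3).
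- Every real cascade has codimension six (Theorem 4).
- Cascades of codimension four, and cascades of codimension six, accumulate at every point of $\partial M$ (Theorem 5).

For tripling itself we prove that the codimension is finite, even and at least four. The equality $N=0$ for this particular cascade is not proved here and still rests on the computation in [10].

Section 2 determines the spectrum. Section 3 constructs the critical manifold and the scaling coordinates. Section 4 evaluates $N$.

## 2. Renormalization group analysis

Fix a cascade. We use three results of Refs. [4,5].

**(H1)** There is an even quadratic-like map $g$, with $g''(0)=2$ and connected filled Julia set $K$, such that near $K$
$$g(z)=\alpha g^p(z/\alpha). \tag{2}$$
Here $K/\alpha\subset K$ is the small Julia set. The renormalizations of any quadratic-like map with the combinatorics of $f_{c_\infty}$ converge to $g$ exponentially near $K$.

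**(H2)** On holomorphic perturbations with $h'(0)=h''(0)=0$, the linearized renormalization $\mathcal L_0$ has one simple eigenvalue $\delta_1$ with $|\delta_1|>1$. The rest of its spectrum lies in the open unit disc.

**(H3)** The family (1) crosses the holomorphic stable manifold transversally at $c_\infty$.

**The domain.** Write $g:U_1\to U_0$, with analytic boundaries. The discs $U_m=g^{-m}(U_0)$ shrink to $K$. Put
$$\phi_{n,j}(z)=g^j(z/\alpha^n),\qquad a_{n,j}(z)=\alpha^n\prod_{i=j+1}^{p^n-1}g'(\phi_{n,i}(z)),$$
and omit $n$ when $n=1$.

Choose $m_0$ so that (2) holds on $U_{m_0}$ and $\phi_j(U_{m_0})\subset U_1$ for $0\le j<p$. If $z\in U_{m_0+k}$, then $k+1$ applications of (2) give $z/\alpha\in U_{(k+1)p}$. Hence $\phi_j(U_m)\subset U_{m+1}$ for all large $m$. Fix a large $m$ and set $D=U_{m+1}$.

The maps $\phi_j$, $j<p$, send $D$ into a compact subset of itself, so they contract its hyperbolic metric uniformly. By (2), their $n$-fold compositions are exactly the $\phi_{n,j}$ with $0\le j<p^n$. The derivatives $\phi'_{n,j}$ therefore decay exponentially in $n$, and $|\alpha|>1$.

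For $1\le j\le p^n$ the map $\phi_{n,j}$ is even, so $\phi_{n,j}=\psi_{n,j}\circ g$ with $\psi_{n,j}$ holomorphic on $U_{m-1}$. By (2), $\alpha^ng^{p^n-j}\circ\psi_{n,j}$ is the identity. Thus $\psi_{n,j}$ is univalent, and $a_{n,j}=1/(\psi'_{n,j+1}\circ g)$ has no zeros. Differentiating the $n$-fold iterate of (2) gives
$$a_{n,j}\,(g'\circ\phi_{n,j})\,\phi'_{n,j}=g'. \tag{3}$$

**The operators.** Let $\mathcal A$ be the Banach space of functions $F(z,w)$ holomorphic for $z\in D$, $\bar w\in D$ and continuous up to the boundary. We identify $F$ with the plane map $z\mapsto F(z,\bar z)$.

The transformation $TF=\alpha F^p(\cdot/\alpha)$ is real-analytic near $g$, and $TF$ extends to a fixed larger domain, because all intermediate iterates remain in a compact subset. The derivative $L=DT(g)$ satisfies
$$L^nh=\sum_{j<p^n}a_{n,j}\,h\circ\phi_{n,j}. \tag{4}$$
Let $L_0$ be its restriction to holomorphic $h$.

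Write $\bar\partial=\partial/\partial\bar z$. If $\bar\partial h=\overline{g'}\,b$, then (3) gives $\bar\partial(L^nh)=\overline{g'}\,B^nb$, where
$$B^nb=\sum_{j<p^n}\frac{a_{n,j}}{\overline{a_{n,j}}}\;b\circ\phi_{n,j}. \tag{5}$$
The function $b$ is an infinitesimal Beltrami coefficient. The operator $B$, which acts on $\mathcal A$, adds up the distortions acquired along an orbit, each rotated by the remaining iterations.

**The spectrum.** We compare these operators through their traces, a method applied to holomorphic period doubling in [13].

Ruelle's theorem [14] concerns a finite sum $Ah=\sum w_j\,h\circ\Phi_j$, with holomorphic weights $w_j$ and holomorphic maps $\Phi_j$ that send a bounded domain of $\mathbb C^d$ into a compact subset of itself. Such an operator is nuclear of order zero, and
$$\operatorname{tr}A=\sum_j\frac{w_j(x_j)}{\det(1-D\Phi_j(x_j))},$$
where $x_j$ is the unique fixed point of $\Phi_j$. The function $\det(1-tA)=\exp(-\sum t^n\operatorname{tr}A^n/n)$ is entire. Its zeros are the reciprocals of the nonzero eigenvalues, with algebraic multiplicity.

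Fix $n$. Let $x_j\in K$ be the fixed point of $\phi_{n,j}$, and put $\lambda_j=\phi'_{n,j}(x_j)$ and $A_j=a_{n,j}(x_j)$. Then
$$\operatorname{tr}L^n=\sum_j\frac{A_j}{|1-\lambda_j|^2},\qquad
\operatorname{tr}L_0^n=\sum_j\frac{A_j}{1-\lambda_j},\qquad
\operatorname{tr}B^n=\sum_j\frac{A_j/\bar A_j}{|1-\lambda_j|^2}. \tag{6}$$
In particular, the nonzero spectra do not depend on the choice of domain.

For $j\ge1$ we have $x_j\ne0$, since the origin is not periodic. Then (3) gives $A_j\lambda_j=1$, and the $j$th terms cancel in $\operatorname{tr}L^n-\operatorname{tr}L_0^n-\operatorname{tr}B^n$. For $j=0$ we have $x_0=0$ and $\lambda_0=\alpha^{-n}$, and letting $z\to0$ in (3) gives $A_0=\alpha^{2n}$. Therefore
$$\operatorname{tr}L^n-\operatorname{tr}L_0^n-\operatorname{tr}B^n
=\frac{\alpha^{2n}(\bar\alpha^{-n}-\bar\alpha^{-2n})}{|1-\alpha^{-n}|^2}
=\sum_{k\ge0}\left(\frac{\alpha^{2-k}}{\bar\alpha}\right)^{n}. \tag{7}$$

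It remains to remove the real-affine changes of variable. As in [10], they produce three eigenfunctions of $L$.

| Change of variable | Eigenfunction $h$ | Eigenvalue | $(h_z,h_{zz},h_{z\bar z})$ at $0$ |
|---|---|---|---|
| $z+\epsilon$ | $g'-1$ | $\alpha$ | $(2,0,0)$ |
| $z+\epsilon z$ | $zg'-g$ | $1$ | $(0,2,0)$ |
| $z+\epsilon\bar z$ | $\bar zg'-\bar g$ | $\alpha/\bar\alpha$ | $(0,0,2)$ |

Call $F$ *normalized* if $F_z(0)=0$, $F_{zz}(0)=2$ and $F_{z\bar z}(0)=0$. By the last column and the implicit function theorem, a unique real-affine conjugacy near the identity normalizes $TF$. Denote the result by $\mathcal RF$.

On normalized maps, the derivative $\mathcal L=D\mathcal R(g)$ is conjugate to the action of $L$ on the quotient by these three eigenfunctions. In the same way, $\mathcal L_0$ is the quotient of $L_0$ by the first two. Removing their eigenvalues from (7), we obtain the full spectrum.

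**Theorem 1.** *For every cascade,*
$$\det(1-t\mathcal L)=\det(1-t\mathcal L_0)\,\Big(1-t\frac{\alpha^2}{\bar\alpha}\Big)\prod_{k\ge0}\Big(1-\frac{t}{\alpha^k\bar\alpha}\Big)\,\det(1-tB).$$
*Hence the eigenvalues of $\mathcal L$ of modulus at least one are $\delta_1$, $\delta_2=\alpha^2/\bar\alpha$, and the finitely many eigenvalues $\nu_1,\dots,\nu_N$ of $B$ of modulus at least one, counted with multiplicity.*

We call the cascade *hyperbolic* if no $\nu_i$ lies on the unit circle.

## 3. Critical manifold, local scaling coordinates and model map

Split the tangent space as $E^s\oplus E^u$, with projections $P_s,P_u$, where $E^u$ belongs to the eigenvalues listed in Theorem 1. Since $\mathcal L$ is complex-linear, $E^u$ has real dimension $4+2N$.

Fix $\vartheta<1$ larger than the spectral radius on $E^s$, and a small $\epsilon>0$. A normalized map $F$ is *critical* if $\|\mathcal R^kF-g\|\le\epsilon\vartheta^k$ for all $k$.

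For a fixed $n$ write $\mathcal R^n(g+h)=g+\Lambda h+Q(h)$, where $\Lambda=\mathcal L^n$. A sequence $g+h_k$ with $\|h_k\|\le\epsilon\vartheta^{nk}$ is an orbit of $\mathcal R^n$ with $P_sh_0=v$ if and only if
$$h_k=\Lambda^kv+\sum_{i<k}\Lambda^{k-1-i}P_sQ(h_i)-\sum_{i\ge k}\Lambda^{k-1-i}P_uQ(h_i). \tag{8}$$
In the norm $\sup_k\vartheta^{-nk}\|h_k\|$, the two sums act on the sequence $Q(h_i)$ with norm at most $C\vartheta^{-n}$. Here $C$ denotes constants independent of $n$.

**Real-analytic maps.** Take $n=1$. Then $Q$ is analytic and $Q(h)=O(\|h\|^2)$. By the implicit function theorem, (8) has a unique small solution, analytic in $v$. The critical maps near $g$ thus form an analytic graph $W$ over $E^s$.

**Smooth maps.** Composition loses a derivative, so we use two norms, in the spirit of Davie's work on interval maps [15]. Let $\|\cdot\|_l$ be the $C^l$ norm on the closure of $D$, and fix $\gamma<\vartheta$. The weights $a_{n,j}$ grow at most exponentially in $n$, while the $\phi'_{n,j}$ decay exponentially. For every sufficiently large $r\ge4$, therefore,
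$$\sum_j\sup_D|a_{n,j}|\,|\phi'_{n,j}|^l\le C\gamma^n,\qquad l=r,\ r+1. \tag{9}$$
Consequently $\|L^nh\|_l\le C\gamma^n\|h\|_l+C_n\|h\|_{l-1}$. By Hennion's theorem [16], the essential spectral radius of $L$ on $C^l$ is at most $\gamma$.

Functions analytic on a slightly larger domain are dense in $C^l$, and the two resolvents agree on them. So the finite-rank spectral projections outside radius $\gamma$ have the same ranges as in the analytic case.

A derivative of order $l$ of $\mathcal R^n(g+h)$ at $z$ is a smooth function of $z$, of the normalizing affine map, and of the $l$-jets of $h$ at the points $z_j$ of the perturbed orbit. The affine map is a $C^2$ function of $h\in C^r$. The points $z_j$ are Lipschitz in $h$ and equal $\phi_{n,j}(z)$ when $h=0$.

The $l$th derivative of $Q(h)$ thus consists of quadratic remainders and of differences $D^ih(z_j)-D^ih(\phi_{n,j}(z))$ with bounded coefficients. For $i<l$ we apply the mean value theorem. For $i=l$ the coefficients are controlled by (9). For $\|h\|_{r+1},\|\tilde h\|_{r+1}\le\epsilon$ this gives
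$$\|Q(h)\|_{r+1}\le(C\gamma^n+C_n\epsilon)\|h\|_{r+1},\qquad
\|Q(h)-Q(\tilde h)\|_r\le(C\gamma^n+C_n\epsilon)\|h-\tilde h\|_r .$$
In the second estimate, the displacement of the argument of $D^r\tilde h$ is controlled by $\|\tilde h\|_{r+1}$.

Take $n$ large, then $\epsilon$ small, then $v$ small in $C^{r+1}$. The right side of (8) preserves the bounds $\|h_k\|_{r+1}\le\epsilon\vartheta^{nk}$ and contracts the weighted $C^r$ norm. Its iterates converge to the orbit of $g+v+P_uh_0$. This map is $C^{r+1}$, so its whole orbit is, and the bounds pass to the limit. We again obtain a graph over $E^s$, now Lipschitz in the $C^r$ norm.

For a hyperbolic cascade, (8) is also a contraction on small bounded sequences, in either class of maps. Every orbit that stays near $g$ is then critical.

**The condition associated with $\delta_2$.** We have $\phi_j'(0)=0$ for $j\ge1$, and $\bar\partial h(0)=0$ for the three functions in the table. Hence (4) gives
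$$\bar\partial(\mathcal Lh)(0)=\delta_2\,\bar\partial h(0).$$
So $E^s$ lies in the hyperplane $\bar\partial h(0)=0$. For normalized maps this hyperplane is the condition $DF(0)=0$. The transformation $T$ preserves this condition, and the normalizing conjugacy is then linear, so $\mathcal R$ preserves it too. Equation (8) can therefore be solved inside the hyperplane, and by uniqueness all critical maps lie there.

**Theorem 2.** *For every cascade, the critical maps near $g$ form a manifold of real codimension $4+2N$. It is analytic in $\mathcal A$, and it is a Lipschitz graph in $C^{r+1}$ for all large $r$. The whole Jacobian matrix of a critical map vanishes at the origin, and among maps with this property the codimension is $2+2N$. If the cascade is hyperbolic, every map whose RG orbit stays sufficiently close to $g$ is critical.*

The perturbation in Gunaratne's family keeps $DF(0)=0$, so that family belongs to the class with the reduced codimension.

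**Scaling coordinates.** Isaeva and Kuznetsov observed that scaling requires a nonlinear change of parameters, and found one numerically. We now prove that such a change exists.

Let $\mu_1,\dots,\mu_q$, with $q=4+2N$, be the numbers $\delta_1,\delta_2,\nu_i$ together with their conjugates. Call a hyperbolic cascade *non-resonant* if $\Delta=\mathcal L|_{E^u}$ is diagonalizable and no product $\mu^I$ with multi-index $|I|\ge2$ equals some $\mu_i$. In that case Poincaré's linearization theorem gives an analytic parametrization $G(\xi)$, $\xi\in E^u$, of the unstable manifold with $\mathcal RG(\xi)=G(\Delta\xi)$. Put
$$\mu_-=\min|\mu_i|,\qquad \mu_+=\max|\mu_i|,\qquad d=\lfloor\log\mu_+/\log\mu_-\rfloor .$$

Let $F_\tau$ be an analytic $q$-parameter family crossing $W$ transversally at $\tau=0$. We seek a polynomial $\Pi(\xi)=\sum_{1\le|I|\le d}\pi_I\xi^I$, written in complexified eigencoordinates. Set
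$$X_k(\xi)=\mathcal R^kF_{\Pi(\Delta^{-k}\xi)}=G(\xi)+\sum_Iy_{k,I}\,\xi^I .$$
Then $\mathcal RX_k(\xi)=X_{k+1}(\Delta\xi)$ and $y_{k,0}=O(\vartheta^k)$. Increase $\vartheta$ slightly, if necessary, so that it differs from all $|\mu_i/\mu^I|$ with $|I|\le d$.

Suppose that the coefficients of order below $|I|$ are $O(\vartheta^k)$. Comparing terms gives
$$\mu^Iy_{k+1,I}=D\mathcal R(\mathcal R^kF_0)\,y_{k,I}+O(\vartheta^k), \tag{10}$$
where the last term does not depend on $\pi_I$.

Modulo the tangent spaces of $W$, (10) is a $q$-dimensional recursion with invertible matrices tending to $\mu^{-I}\Delta$. The limit has no eigenvalue of modulus $\vartheta$. Summing forward and backward as in (8) gives a solution of size $O(\vartheta^k)$ for large $k$, and we continue it back to $k=0$. By transversality, a choice of $\pi_I$ realizes its initial value. The component tangent to $W$ is contracted at a rate faster than $\vartheta$, so it too is $O(\vartheta^k)$.

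Induction now defines $\Pi$. Conjugate indices admit conjugate solutions, so $\Pi$ can be taken real. Its linear part is invertible because $DX_k(0)\to DG(0)$.

Put $Z_k=G+\sum_{|I|\le d}y_{k,I}\xi^I$. Then
$$X_0-Z_0=O(|\xi|^{d+1}),\qquad \mathcal RZ_k(\xi)-Z_{k+1}(\Delta\xi)=O(\vartheta^k|\xi|^{d+1}).$$
In an adapted norm near $g$, the map $\mathcal R$ has a Lipschitz constant $\Lambda_0<\mu_-^{d+1}$. Adding the errors along the orbit gives
$$\|X_n(\xi)-Z_n(\xi)\|\le C|\xi|^{d+1}\sum_{k\le n}\vartheta^k\big(\Lambda_0/\mu_-^{d+1}\big)^{n-k}.$$
For small $\xi$ this bound also keeps the orbit near $g$, and it decays exponentially in $n$.

**Theorem 3.** *For a non-resonant cascade and any transversal analytic family, there is a local polynomial change of parameters $\Pi$, of degree at most $d$, such that*
$$\mathcal R^kF_{\Pi(\Delta^{-k}\xi)}\to G(\xi)$$
*exponentially and uniformly for small $\xi$. The limit does not depend on the family.*

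For tripling, the numerical spectrum of [10] gives $N=0$ and $|\delta_2|^2<|\delta_1|<|\delta_2|^3$. Granting these data, Theorem 3 applies with $d=2$, the degree used there.

**A model map.** Consider
$$F(z)=z^2+c+\varepsilon\bar z+\eta\bar z^2 . \tag{11}$$
Finitely many renormalizations bring a neighborhood of $(c_\infty,0,0)$ close to $g$. Let $f_k=\alpha_kf_{c_\infty}^{p^k}(\cdot/\alpha_k)$ be the normalized renormalizations, and let $h_k$ be their variation in a direction $(\dot c,\dot\varepsilon,\dot\eta)$. If this direction is tangent to $W$, then $h_k\to0$.

Define $\phi_{k,j}$ and $a_{k,j}$ from $f_{c_\infty}$ and $\alpha_k$. Identity (3) still holds, with $f'_{c_\infty}$ on the left and $f_k'$ on the right. Hence $\bar\partial h_k(0)=\dot\varepsilon\,\alpha_k^2/\bar\alpha_k$, and tangency forces $\dot\varepsilon=0$. Then
$$\bar\partial h_k=\dot\eta\,\overline{f_k'}\,\sum_ja_{k,j}/\overline{a_{k,j}} .$$
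Normalization does not alter this expression, since its $z$-derivative vanishes at $0$. For a real cascade it equals $\dot\eta\,p^kf_k'$ on the real axis, so tangency also forces $\dot\eta=0$. Finally, if $\dot\varepsilon=\dot\eta=0$, then (H3) forces $\dot c=0$.

Thus (11) with $\eta=0$, which is the model of [10], is transversal whenever $N=0$. For a real cascade, no nonzero direction in the full six-parameter family is tangent to $W$.

## 4. Scaling properties of particular cascades

### Real cascades

Here $g$ and $\alpha$ are real, and we take $D$ symmetric about the real axis. Let $I_0$ be the core interval of $g$. The total length of the $p^n$ intervals $\phi_{n,j}(I_0)$ tends to zero [17, Ch. VI]. Koebe's distortion theorem, applied to $\psi_{n,j}$, gives $\sup_D|\phi'_{n,j}|\le C|\phi_{n,j}(I_0)|$. Therefore
$$\sum_j\sup_D|\phi'_{n,j}|\to0. \tag{12}$$

Let $V$ be the spectral subspace of $B$ for the eigenvalues of modulus at least one. On the real axis all weights in (5) equal one. Differentiation along the axis therefore intertwines $B^n$ with the operators $u\mapsto\sum\phi'_{n,j}\,u\circ\phi_{n,j}$, which tend to zero by (12). It follows that every $b\in V$ is constant on the real axis.

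The elements of $V$ that vanish on the axis form an invariant subspace. If it were nonzero, it would contain an eigenfunction
$$b(x+iy)=y^ku(x)+O(y^{k+1}),\qquad k\ge1,\quad u\not\equiv0 .$$
Then $\nu^nu=\sum(\phi'_{n,j})^k\,u\circ\phi_{n,j}\to0$, contradicting $|\nu|\ge1$. So $\dim V\le1$.

Since $B^n1=p^n$ on the real axis, $V$ is nonzero. Its eigenfunction is a nonzero constant on the axis, so its eigenvalue is $p$.

**Theorem 4.** *Every real cascade is hyperbolic and has codimension exactly six. Its scaling constants are $\delta_1$, $\alpha$ and $p$, each of real multiplicity two, and (11) is a transversal family.*

For period doubling the constants are $4.6692\ldots$, $-2.5029\ldots$ and $2$ (rigorous enclosures are given in [18]). They are non-resonant, so Theorem 3 holds with $d=2$. The numbers $\alpha$ and $p$ are known in a related problem, as the coupling eigenvalues of two coupled interval maps [11,12].

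### Cascades near an arbitrary boundary point

We construct cascades for which $B$ is almost of rank one, and then show that its leading eigenvalue can have nearly any prescribed modulus.

For $\operatorname{Im}c>0$ let $\beta=(1+\sqrt{1-4c})/2$, with the principal square root. This is a repelling fixed point of $f_c$, with non-real multiplier $\rho=2\beta$. Put $\omega=\rho/|\rho|$. To each $x\ne0$ attach the Euclidean motion
$$S_x(s)=1+(x/\bar x)s .$$
Then $S_\beta$ is the rotation by $\omega^2$ about $s_\beta=1/(1-\omega^2)$.

A *route* is a backward orbit $X=(x_i)$ with $x_0=0$, $f_c(x_{i+1})=x_i$, $x_i\ne0$ for $i\ge1$, and $x_i\to\beta$. This convergence is geometric, and the powers of $S_\beta$ are bounded. Hence the limit
$$H_X=\lim_{m\to\infty}S_{x_1}\cdots S_{x_m}S_\beta^{-m}$$
exists.

Let $c_*$ be a parameter in the upper half-plane whose critical orbit $c_i=f_{c_*}^i(0)$ reaches $\beta$, say $c_\ell=\beta$. Put $J=S_\beta^{-\ell}S_{c_{\ell-1}}\cdots S_{c_1}$, and let $\Sigma$ be the closure of
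$$\{H_XS_\beta^qJ(1):\ X\text{ a route},\ q\ge0\}.$$

**Step 1: a fixed point for each route and each large $p$.** The mechanism is that of Eckmann, Epstein and Wittwer [19].

Consider maps $f=z^2+c+u(z)$ near $f_{c_*}$, where $u=O(z^4)$ is even, holomorphic and small on $|z|<10$. Let $\chi_f$ linearize $f$ at the continuation of $\beta$, so that $f(\chi_f(t))=\chi_f(\rho_ft)$. Fix $m$ large enough that the tail $(x_i)_{i\ge m}$ lies well inside this chart. Let $\chi_f(t_f)$ be the zero of $f^m$ that continues $x_m$. Then
$$\chi_f^{-1}(f^\ell(z))=\tau_f+A_fz^2+O(z^4),\qquad f^m(\chi_f(t_f+t))=C_ft+O(t^2),$$
with $A_fC_f\ne0$. At $f_{c_*}$ we have $\tau_f=0$. Also $\partial\tau_f/\partial c\ne0$ there, by the Douady–Hubbard transversality theorem for Misiurewicz points [20].

Put $p=\ell+n+m$, $\Gamma=A_fC_f\rho_f^n$ and $\theta=\sup|\rho_f|^{-1}<1$. Let $|v|\le3$ and $\|u\|\le\epsilon$, with $\epsilon$ small and $n$ large. By Rouché's theorem, the equation
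$$\tau_f=\rho_f^{-n}\big(t_f+v/(C_f\Gamma)\big)$$
has a unique solution $c=c(v,u)$ near $c_*$, and this solution is continuous in $(v,u)$. Substitution gives $\Gamma f^p(z/\Gamma)=v+z^2+O(\theta^n)$ on $|z|<20$. For a suitable $\alpha=\Gamma(1+O(\theta^n))$ we therefore have
$$\alpha f^p(z/\alpha)=v+e+z^2+\tilde u(z),$$
where $\tilde u=O(z^4)$ is even, and both $e$ and $\tilde u$ are $O(\theta^n)$ on $|z|<15$.

Since $|c_*|\le2$, the map $(v,u)\mapsto(c(v,u)-e,\tilde u)$ is a continuous compact self-map of the convex set $\{|v|\le3,\ \|u\|\le\epsilon\}$. Schauder's theorem gives a fixed point, that is, a solution $g=f_{c_*}+O(\theta^n)$ of (2).

The same formulas show that, uniformly for $|z|<10$ and $0\le j<p$,
$$\phi_j(z)=z_j+O(\theta^n),\qquad z_j=\begin{cases}c_j,&j<\ell,\\ x_{p-j},&j\ge\ell .\end{cases} \tag{13}$$
The points $z_1,\dots,z_{p-1}$ are bounded away from zero.

The map $g$ is quadratic-like. Its critical orbit is bounded, since the $\phi_j$ preserve the disc $|z|<3$. By (13), the central small Julia set meets no other, so all of them are pairwise disjoint. Thus $g$ is renormalizable with period $p$ and equals its own renormalization. By (H1) it is the fixed point of a cascade. The accumulation point of this cascade is the straightening of $g$, which tends to $c_*$ as $p\to\infty$ by continuity of straightening [20].

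**Step 2: the spectrum of $B$.** By (6) we may compute on the bidisc of radius $3$. There (13) gives $\|B-B_0\|=O(p^2\theta^n)$, where
$$B_0b=\frac{\alpha}{\bar\alpha}\sum_{j<p}b(z_j)\prod_{i=j+1}^{p-1}\frac{z_i}{\bar z_i}.$$
The operator $B_0$ has rank one and norm at most $p$. Its eigenvalue $\sigma_p=B_01$ satisfies
$$|\sigma_p|=|S_{z_{p-1}}\cdots S_{z_1}(1)|=|H_XS_\beta^pJ(1)|+o(1).$$
Its resolvent is $\nu^{-1}+B_0/(\nu(\nu-\sigma_p))$, which is $O(p)$ outside small discs of fixed radius about $0$ and $\sigma_p$. Suppose that $\sigma_p$ stays away from zero. Since $p^3\theta^n\to0$, the operator $B$ then has one simple eigenvalue $\sigma_p+o(1)$, and the rest of its spectrum tends to zero.

Every $S_\beta^q$ is a limit of $S_\beta^p$ along some sequence $p\to\infty$. Hence, for every nonzero $s\in\Sigma$, there are cascades accumulating at $c_*$ whose leading eigenvalues tend to $|s|$ in modulus, while the remaining eigenvalues tend to zero.

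**Step 3: the set $\Sigma$.** The principal branch of $\sqrt{x-c}$ maps the lower half-plane into itself and attracts it to $\beta$. Starting from zero, it defines a route $Y=(y_i)$. Put $E=H_Y(s_\beta)$ and assume
$$E\ne0,\qquad \omega^j\ne1\quad(1\le j\le6). \tag{14}$$
We claim that $\Sigma=\mathbb C$. (Related ideas appear in the study of Euclidean group extensions [21].)

For large $q$ choose $w_q$ near zero with $f_{c_*}^\ell(w_q)=y_{q-\ell}$. Then $f_{c_*}^q(w_q)=0$, and $w_q^2$ is asymptotic to a nonzero constant times $\rho^{-q}$. So
$$w_q/\bar w_q=\kappa\,\omega^{-q}+o(1),\qquad|\kappa|=1 .$$
Given a route $X$, form a new route $X_q$ by going back from $0$ to $w_q$ and then following the inverse branches that define $X$. As $q\to\infty$,
$$H_{X_q}S_\beta^q=H_YS_\beta^qJ\,S_{w_q}H_X+o(1).$$
Let $\zeta$ be any power of $\omega$, and let $q\to\infty$ with $\omega^q\to\zeta$. We find that $\Sigma$ is mapped into itself by
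$$M_\zeta(s)=E+E'\zeta^2+\kappa'\zeta s,$$
where $E'$ and $\kappa'$ do not depend on $\zeta$, and $|\kappa'|=1$.

By (14), $\zeta$ takes at least seven values, and all the $M_\zeta$ except at most one are nontrivial rotations. The inverse of a rotation is a limit of its positive powers, so these rotations map $\Sigma$ onto itself. They have no common center $s$. Otherwise the quadratic polynomial $E-s+\kappa's\zeta+E'\zeta^2$ would vanish identically in $\zeta$, forcing $E=0$.

The commutator of two rotations with different centers is a nontrivial translation. Hence the closed group $\{t\in\mathbb C:\Sigma+t=\Sigma\}$ contains some $t\ne0$. This group is invariant under multiplication by each $(\kappa'\zeta)^{\pm1}$, and so under multiplication by $\omega$.

By (14), some $\zeta$ satisfies $0<|1-\zeta|<1$. The group then contains the arbitrarily fine lattices $(1-\zeta)^jt\,(\mathbb Z+\omega\mathbb Z)$. It is therefore all of $\mathbb C$, which proves the claim.

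**Step 4: density of suitable $c_*$.** Telescoping the limit that defines $E$ gives
$$E=s_\beta\Big[1+\sum_{m\ge1}\Big(\frac{y_m}{\bar y_m}-\frac{\beta}{\bar\beta}\Big)\prod_{i=1}^{m-1}\frac{y_i}{\bar y_i}\Big].$$
The bracket is real-analytic in $c$ on the upper half-plane and near the negative real axis. To see this, treat $c$ and $\bar c$ locally as independent variables. The differences decay geometrically, while the products grow at an arbitrarily small exponential rate.

On the negative real axis the bracket equals one, so it is not identically zero. Thus (14) fails only on a relatively closed subset of the upper half-plane, of Hausdorff dimension at most one.

By Shishikura's theorem [22], every nonempty relatively open subset of $\partial M$ has Hausdorff dimension two. So every point of $\partial M$ in the closed upper half-plane is approximated by points of $\partial M$ near which (14) holds.

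Every neighborhood of such a point contains a parameter whose critical orbit reaches $\beta$. Otherwise the functions $f_c^n(0)/\beta(c)$ would omit $\pm1$ and form a normal family, which is impossible near a point of $\partial M$. Complex conjugation covers the lower half-plane, and Steps 1–3 now give our last result.

**Theorem 5.** *Let $c_0\in\partial M$ and $R>0$. There is a sequence of cascades, with accumulation points tending to $c_0$, for which $B$ has one simple eigenvalue with modulus tending to $R$, while the rest of its spectrum tends to zero. In particular, taking $R<1$ and $R>1$, the accumulation points of hyperbolic cascades of codimension exactly four are dense in $\partial M$, and so are those of codimension exactly six.*

## 5. Conclusion

A plane map must meet three kinds of condition to display the critical behavior of a holomorphic cascade. Two real parameters place it at the accumulation point, as in the holomorphic theory. Two more make its Jacobian matrix vanish at a point, which is the exact nonlinear form of the condition associated with $\delta_2$ in [10]. A further $2N$ parameters prevent non-conformal distortion from accumulating along the critical orbit.

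The last condition depends on the cascade. It costs two parameters for every real cascade. Near any point of $\partial M$ there are cascades for which it costs none and others for which it costs two.

Two questions remain open. One is to prove that $N=0$ at the GSK point, which amounts to showing that $\det(1-tB)$, given by (6), has no zero in the closed unit disc. The other is whether any cascade has $N\ge2$.
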